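# Weak localization and statistics of closed paths in diffusive structures with a random antidot array: exact asymptotic laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak localization magnetoconductivity of a diffusive two-dimensional conductor with a random array of insulating antidots is found analytically in two limits. In a dense array, with the phase breaking length between the length of the constrictions and the antidot radius, the line shape is given by a quartic oscillator. It does not depend on the channel widths or on their disorder. The magnetoconductivity grows as $B^{1/3}$, and the area distribution of closed paths falls as $S^{-4/3}$, both with explicit coefficients. At large scales, any array of separated antidots obeys the Hikami–Larkin–Nagaoka formula, and closed paths of given area are lengthened by a factor fixed by the classical conductivity. In both limits the phase breaking time follows from a one-parameter fit.

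---

Interference in two-dimensional (2D) conductors with antidots has been studied mainly for ballistic motion between the antidots [1]. Minkov *et al.* [2] measured weak localization in the opposite case, where the mean free path $l$ is shorter than the geometrical scales. They found that the Hikami–Larkin–Nagaoka (HLN) formula [3] fails. The fitted prefactor exceeds unity, the fitted phase breaking time is too short, and the distribution of closed paths over the enclosed area $S$ falls faster than $1/S$. Their simulation attributed this to the greater length of paths of given area, but the agreement was qualitative and no formula for the line shape was obtained. Analytical results exist for dilute antidots [4], for wire networks [5], and for grains or dots joined by links of negligible extent [6]. Puddles joined by rectangular channels were simulated in Ref. [7]. The closest analytical work is that of Crawford, Brouwer and Beenakker [8]. They derived one-dimensional equations for a finite bridge of varying width and solved them numerically at intermediate fields, including for a parabolic profile.

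In this paper we obtain the line shape and the statistics of closed paths for the array itself. The main results, Eqs. (12), (14) and (22), concern dense arrays and are, to our knowledge, new. We also prove the large-scale law, Eqs. (5)–(7), for any array of separated antidots. Its HLN form was anticipated in Ref. [7] and is known for granular models [6]. All results are derived within the standard diffusion theory of the first quantum correction.

We take the antidots to be discs whose radii lie between two positive bounds and whose gaps are bounded below. They form a stationary ergodic array with isotropic large-scale conductivity $\sigma_{patt}$. The conducting region $\Omega$ occupies a fraction $f$ of the plane. In $\Omega$ the conductivity $\sigma$, the diffusion coefficient $\mathcal D$ and the phase breaking time $\tau_\phi$ are uniform. The length $l$ is small compared with the gaps and the magnetic length. Angular brackets denote the average over the plane, with the integrand set to zero in the antidots.

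The classical potential $\varphi$ minimizes $\langle|\nabla\varphi|^2\rangle$ among functions with stationary gradient and unit mean slope along the applied field. The resistance ratio and the normalized density of Joule heat are

$$K=\sigma/\sigma_{patt}=\langle|\nabla\varphi|^2\rangle^{-1},\qquad \rho=K|\nabla\varphi|^2 .$$

Put $b=2eB/\hbar$, $\gamma=L_\phi^{-2}=(\mathcal D\tau_\phi)^{-1}$ and $\nabla_a=\nabla-i\mathbf a$, where $\operatorname{curl}\mathbf a=b$. Let $H_b=-\nabla_a^2$, with zero normal current at the walls. The Cooperon $\mathcal C_b=(H_b+\gamma)^{-1}$ obeys

$$(m,\mathcal C_bm)=\max_u\,[\,2\operatorname{Re}(m,u)-Q_b(u)\,],\qquad Q_b(u)=\int_\Omega\left(|\nabla_au|^2+\gamma|u|^2\right). \tag{1}$$

The local quantum correction enters the conductivity with the weight $|\nabla\varphi|^2$ [5,9]. We work with the magnetoconductivity referred to the local conductivity, $\Delta\sigma=K\Delta\sigma_{patt}$. With $G_0=e^2/2\pi^2\hbar$, and with $p_b$ the kernel of $e^{-tH_b}$,

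$$\Delta\sigma=4\pi G_0\langle\rho\,\Delta\rangle,\qquad \Delta(\mathbf r)=\int_0^\infty e^{-\gamma t}\,[p_0(t;\mathbf r,\mathbf r)-p_b(t;\mathbf r,\mathbf r)]\,dt. \tag{2}$$

The ratio $p_b/p_0$ on the diagonal is the mean of $\cos bS$ over closed paths of length $\mathcal L=2t/l$ [10]. Hence $\langle\rho p_b\rangle$ is the Fourier transform in $S$ of the joint distribution $w_S(\mathcal L)$ of Ref. [2], and

$$\Delta\sigma=G_0\int_0^\infty 4\pi l^2W_\phi(S)\,(1-\cos bS)\,dS. \tag{3}$$

Here $W_\phi$ is the area distribution including the damping by phase breaking. Without antidots, $4\pi l^2W_\phi=1/S$ for $l^2\ll S\ll L_\phi^2$.

Short paths are controlled by an inequality valid in any geometry:

$$0\le\Delta(\mathbf r)\le\frac{b^2}{4\gamma}\,I(\mathbf r),\qquad I(\mathbf r)=\int_\Omega\mathcal C_0(\mathbf r,\mathbf r')^2d\mathbf r'=\int_0^\infty te^{-\gamma t}p_0(t;\mathbf r,\mathbf r)\,dt. \tag{4}$$

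The lower bound follows from $|p_b|\le p_0$. For the upper bound, let $m\ge0$ be a unit source spread over a disc of radius $\delta$ around $\mathbf r$. Put $u=\mathcal C_0m$ and $\omega=|\mathbf r'-\mathbf r|$, and choose the gauge with $|\mathbf a|=b\omega/2$. Using the real function $u$ in Eq. (1) gives

$$(m,(\mathcal C_0-\mathcal C_b)m)\le \tfrac14b^2\int\omega^2u^2 .$$

Multiplying the equation for $u$ by $\omega^2u$ gives $Q_0(\omega u)=\int u^2+(m,\omega^2u)$. Therefore $\gamma\int\omega^2u^2\le\int u^2+O(\delta^2|\ln\delta|)$. Letting $\delta\to0$, with Fatou's lemma in the integral over $t$, proves Eq. (4).

We begin with paths much larger than the structure of the array. Contract the array by a factor $\lambda\to0$ at fixed $t$, $b$ and $\gamma$, and put $q=fK$. We claim that

$$\langle\rho\,p_b(t;\mathbf r,\mathbf r)\rangle\to\frac{b}{4\pi f\sinh(bt/q)}, \tag{5}$$

$$\Delta\sigma\to KG_0\left[\psi\!\left(\frac12+\frac{q\gamma}{2b}\right)-\ln\frac{q\gamma}{2b}\right], \tag{6}$$

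where $\psi$ is the digamma function. By the continuity theorem for Fourier transforms, Eq. (5) means that, weakly in $S$,

$$w_S(\mathcal L)\to\frac{Kq}{(2l\mathcal L)^2}\cosh^{-2}\frac{\pi qS}{l\mathcal L}. \tag{7}$$

Paths of given area are thus longer than in the unpatterned gas by exactly the factor $q$. The Hashin–Shtrikman bound [11] gives $q\ge2-f>1$.

The proof uses three standard facts about such arrays [12,13]. Here and below, $\lesssim$ means "at most a constant times".

(a) Functions on $\Omega_\lambda=\lambda\Omega$ extend into the discs by a local linear operator that is bounded, uniformly in $\lambda$, in $L^1$, in $L^2$ and in the gradient norm.

(b) The resulting Nash inequality gives, for all $t$ and $\lambda$,

$$|p_b(t;\mathbf r,\mathbf r')|\le p_0(t;\mathbf r,\mathbf r')\lesssim t^{-1}e^{-c|\mathbf r-\mathbf r'|^2/t}. \tag{8}$$

(c) Let $r_i+\chi_i$ be the classical potentials for the two axes. Almost surely $\lambda\chi_i(\mathbf r/\lambda)\to0$ in $L^2_{loc}$. The divergence-free currents $\mathbf J_i=1_\Omega(\mathbf e_i+\nabla\chi_i)$, taken at $\mathbf r/\lambda$, converge weakly to $\mathbf e_i/K$. Also $1_{\Omega_\lambda}$ converges weakly to $f$.

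First we find the limit of the Cooperon by Tartar's method of oscillating test functions [12]. Take smooth compactly supported $m$ and $\zeta$, and let $u_\lambda=\mathcal C_bm$. Its energy is bounded, so by (a) a subsequence converges in $L^2_{loc}$ to some $u\in L^2$. Test the equation for $u_\lambda$ with $\zeta+\lambda\chi_i(\mathbf r/\lambda)\nabla_{a,i}\zeta$, summed over $i$. Up to terms that vanish by (c), the gradient term is

$$\int\mathbf J_i\cdot\nabla_au_\lambda\,\overline{\nabla_{a,i}\zeta}=-\int u_\lambda\,\mathbf J_i\cdot\overline{\nabla_a\nabla_{a,i}\zeta}\;\to\;K^{-1}\int u\,\overline{H^0_b\zeta},$$

where $H^0_b$ is the operator on the whole plane. Thus $K^{-1}H_b^0u+f\gamma u=fm$, which determines $u$. This holds for all $\gamma>0$, so the spectral measures of $m$ converge, and

$$(m,e^{-tH_b}m)\to f\,(m,e^{-tH_b^0/q}m).$$

Next we pass to the diagonal. The spectral theorem gives

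$$\|\nabla_ap_b(t;\cdot,\mathbf r')\|^2\le p_b(t;\mathbf r',\mathbf r')/t\lesssim t^{-2},$$

and the same holds in the other argument. Extended in both arguments, the kernels are bounded in $H^1_{loc}(\mathbb R^4)$ and hence compact in $L^2_{loc}$. By the preceding limit they converge to $f^{-1}$ times the kernel of $e^{-tH_b^0/q}$. Now use

$$p_b(2t;\mathbf r,\mathbf r)=\int_{\Omega_\lambda}|p_b(t;\mathbf r,\mathbf r')|^2d\mathbf r',$$

with the tails bounded by Eq. (8). The whole-plane diagonal is $b/(4\pi\sinh bt)$, so the difference between $p_b(t;\mathbf r,\mathbf r)$ and the right side of Eq. (5) tends to zero in local mean over $\Omega_\lambda$. By stationarity it tends to zero in probability at a fixed conducting point. Since it is bounded and $\rho$ is integrable, Eq. (5) follows. In particular, correlations between the current density and the return probability drop out.

Finally, apply Eq. (4) with $\gamma=1/t_0$ and use Eq. (8). This shows that times $t<t_0$ contribute $O(b^2t_0^2)$ to Eq. (2), uniformly in $\lambda$. For $t>t_0$ dominated convergence applies, and integrating Eq. (5) gives Eq. (6).

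We now turn to dense arrays, where the line shape is different. Let discs of radius $R$ sit on a square lattice of period $2R+w$, with $w\ll R$. Their centers are shifted at random by at most a fixed fraction, less than one half, of $w$. Neighboring discs form a channel $j$ with gap $w_j$ comparable to $w$. With $y$ along the channel and $x$ across it, the width is

$$h(y)=w_j+2R-2\sqrt{R^2-y^2},\qquad |y|<R/2 .$$

The remaining pieces of $\Omega$ will be called cavities. Define

$$\ell_j=\sqrt{Rw_j},\quad \epsilon_j=\frac{\ell_j}{R},\quad \kappa_j=\frac{\ell_j}{L_\phi},\quad \beta_j=\frac{bw_j\ell_j}{\sqrt{12}},\quad \Lambda=\frac R{L_\phi},\quad z=\frac{bL_\phi^3}{\sqrt{12}\,R}. \tag{9}$$

Symbols without the index refer to the gap $w$. Note that $\kappa_j/\epsilon_j=\Lambda$ and $\beta_j=z\kappa_j^3$ for every $j$. Define also

$$\mathcal T(\kappa,\beta)=\operatorname{Tr}\left[-\frac{d^2}{d\theta^2}+\frac{\kappa^2}{\cos^4\theta}+\frac{\beta^2}{\cos^8\theta}\right]^{-1},\qquad |\theta|<\frac\pi2 . \tag{10}$$

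An overbar will denote the average over channels, weighted by the heat they dissipate in the resistor network with conductances $\epsilon_j/\pi$.

The statement is as follows. Fix $N$. As $\Lambda\to\infty$, uniformly in $\kappa\le N$ and $z\le N$,

$$\frac{\Delta\sigma}{G_0}=4\,\overline{\epsilon_j^{-1}\,[\mathcal T(\kappa_j,0)-\mathcal T(\kappa_j,\beta_j)]}+o(\Lambda). \tag{11}$$

If also $\kappa\to0$, at any rate, so that $\sqrt{Rw}\ll L_\phi\ll R$, then

$$\boxed{\;\frac{\Delta\sigma}{G_0}=\frac{8\pi}{3}\,\frac{R}{L_\phi}\,\big[M(z)-1+o(1)\big].\;} \tag{12}$$

Here $M(z)=-v'(0)/v(0)$, and $v$ is the solution of the quartic oscillator equation

$$v''=(1+z^2X^4)\,v \tag{13}$$

that decays as $X\to+\infty$. The gaps and their disorder have disappeared from Eq. (12).

Perturbation theory about $v=e^{-X}$ gives $M=1+\tfrac34z^2+O(z^4)$. For large $z$, rescaling $X$ removes the first term in Eq. (13), and the solution becomes the Macdonald function $\sqrt X K_{1/6}(zX^3/3)$. Its expansion at the origin gives $M\sim c_0z^{1/3}$, with $c_0=6^{-1/3}\Gamma(5/6)/\Gamma(7/6)\approx0.670$. The two ends of the limiting curve (12) are therefore

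$$\frac{\Delta\sigma}{G_0}\simeq\frac{\pi}{6}\frac{b^2L_\phi^5}{R}\quad(z\ll1),\qquad \frac{\Delta\sigma}{G_0}\simeq\frac{8\pi c_0}{3\cdot12^{1/6}}(bR^2)^{1/3}\approx3.71\,(bR^2)^{1/3}\quad(z\gg1). \tag{14}$$

We prove Eqs. (11) and (12) in five steps. Constants may depend on $N$ and on the allowed fraction for the shifts. We write $L=L_\phi$ and omit $j$ when dealing with a single channel.

*(i) The one-dimensional problem.* On functions of $y$ alone, in the gauge $\mathbf a=(0,bx)$,

$$Q_b(u)=\int h\,(u'^2+Vu^2)\,dy,\qquad V=\gamma+b^2h^2/12 .$$

This is the familiar wire functional [8,14]. Let $g_b(y)$ be its diagonal Green function for the parabola $h_0=w+y^2/R$ on the whole line. The substitution $y=\ell\tan\theta$ gives $g_b=G(\theta)/\epsilon$, where $G$ is the diagonal Green function of the operator in Eq. (10).

Put $s=\pi/2-\theta$ and $s'=\pi-s$, and let $U$ be the potential in Eq. (10). With $U=0$ and absorbing ends, the Green function is $G^\circ=ss'/\pi\ge G$. We show that

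$$0\le G^\circ-G\lesssim\kappa,\qquad \frac{G^\circ-G}{\kappa}\to M(z)\,\frac{s^2+s'^2}{\pi^2}\quad(\kappa\to0). \tag{15}$$

The inequality is trivial for $\kappa\ge1$, and within a distance $\kappa$ of the ends. Otherwise take as trial function the free Green function of the interval shortened by $\kappa$ at each end. Its value at the source is at least $G^\circ-2\kappa$. It is bounded by the distance to the nearer end, so its potential energy is

$$\lesssim\int_\kappa^\infty(\kappa^2s^{-2}+z^2\kappa^6s^{-6})\,ds\lesssim\kappa .$$

For the limit, write $1/G=1/r(s)+1/r(s')$, where $r=u/u_s$ for the solution $u$ vanishing at $s=0$. Then $dr/ds=1-Ur^2$, so $r\le s$ and $r$ decreases when $U$ increases. For the potential $U_0=\kappa^2s^{-4}+\beta^2s^{-8}$ the solution is exactly $u=s\,v(\kappa/s)$. This gives $s-r=\kappa M(z)+o(\kappa)$.

On $(0,\delta)$ we have $U_0\le U\le(1+O(\delta^2))U_0$. On $(\delta,\pi-\delta)$ we have $U=O(\kappa^2)$, so $s-r$ changes there by $O(\kappa^2)$. Letting $\kappa\to0$ and then $\delta\to0$ shows that $s-r=\kappa M(z)+o(\kappa)$ for $U$ as well, uniformly in $z\le N$. This proves Eq. (15).

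Integrating Eq. (15) with dominated convergence gives

$$\mathcal T(\kappa,z\kappa^3)=\frac{\pi^2}6-\frac{2\pi}3\kappa M(z)+o(\kappa).$$

Since $M(0)=1$, Eq. (12) follows from Eq. (11). The constant $\pi^2/6$ corresponds to the known correction $-e^2/3\pi\hbar$ for a coherent diffusive bridge [8]. Equation (15) also gives $0\le g_0-g_b\lesssim\Lambda$ and $g_b\lesssim1/\epsilon$ for all $y$.

*(ii) The Joule heat.* This step is a version of the network approximation [15]. Let $\tilde u(y)$ be the mean of a function $u$ over a cross section. Differentiating and using the Cauchy–Schwarz inequality gives

$$|\tilde u'|^2\le\frac{1+h'^2/12}{h}\int|\nabla u|^2dx. \tag{16}$$

Both $\int dy/h$ and $\int(1+h'^2/12)\,dy/h$, taken over a channel, equal $\pi/\epsilon_j+O(1)$.

Let $E$ denote the integral of $|\nabla\varphi|^2$ over a given piece of $\Omega$. By the trace and Poincaré inequalities, the mean of $\varphi$ over the end of a channel differs from its mean over the adjacent cavity by $O(E_{cav}^{1/2})$. With Eq. (16), the difference $V_j$ of the two cavity means satisfies

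$$\frac{\epsilon_j}{\pi}V_j^2\le(1+O(\epsilon))E_j+\tfrac14(E_{cav}+E_{cav'}).$$

Each cavity has four channels. The minimal heat of the network is therefore at most $1+O(\epsilon)$ times the true heat.

Conversely, define $\varphi_1$ to equal the network potential in each cavity, with slope proportional to $1/h$ along each channel. Its heat is $1+O(\epsilon)$ times that of the network. Since $\varphi$ is the minimizer,

$$\langle|\nabla(\varphi_1-\varphi)|^2\rangle=\langle|\nabla\varphi_1|^2\rangle-\langle|\nabla\varphi|^2\rangle\lesssim\epsilon/K .$$

Hence, up to $O(\sqrt\epsilon)$ in total variation, $\rho$ assigns to each channel its network share of the heat. That share is uniform across the channel, and is distributed along it in proportion to $dy/h$, that is, as $d\theta/\pi$.

*(iii) A source spread across the channel.* Fix a large number $n$ and call the region $|y|\le nL$ the core. Constants for points in the core may depend on $n$. Let $m$ be the uniform unit source on the cross section at a point $y_0$ of the core. We show that

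$$(m,\mathcal C_bm)=g_b(y_0)+O(1/\Lambda). \tag{17}$$

Continue $h$ beyond $R/2$ as a constant multiple of $h_0$. Let $u$ solve $-(hu')'+hVu=\delta(y-y_0)$, and put $F=hu'$. Then

$$|F|+hu/L\lesssim e^{-|y|/2L}. \tag{18}$$

Indeed, $F$ has a unit jump at $y_0$, and $|F|$ decreases away from it, so $|F|\le1$. Outside the segment between $0$ and $y_0$ the width grows outward and $V\ge L^{-2}$. Comparison with a uniform strip gives $|u'|\ge u/L$ there. Thus $hu\le L$ there, and $u$ decays at least as fast as $e^{-|y|/L}$. On the segment itself, $hu\le h(y_0)u(y_0)\le L$. The decay of $F$ follows from $|F(y+L)|\le u(y)h(y+L)/L$ for $y>|y_0|$, and from its mirror image.

The trial function $u$ in Eq. (1) gives the lower bound $u(y_0)$ for $(m,\mathcal C_bm)$. For the upper bound we use the dual principle [16]. If $-\nabla_a\cdot\mathbf j+\gamma k=m$ and $\mathbf j$ is tangent to the walls, then the Cauchy–Schwarz inequality gives $(m,\mathcal C_bm)\le\int(|\mathbf j|^2+\gamma|k|^2)$. Direct substitution shows that $k=u$ and

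$$j_y=u'-ibxu,\qquad j_x=\frac{h'x}{h}u'+\left(x^2-\frac{h^2}4\right)\left(ibu'+\frac{b^2x}3u\right)-\frac{ibhh'}4u$$

satisfy both conditions. The upper bound exceeds $u(y_0)$ by

$$\int|j_x|^2\lesssim\int\frac{h'^2+b^2h^4}{h}\,(F^2+b^2h^4u^2)\,dy\lesssim\frac LR .$$

Here we used Eq. (18), together with $h'^2/h\lesssim1/R$, $\;b^2h^3\lesssim(1+y^2/L^2)^3/R$ and $bhL\lesssim1+y^2/L^2$.

Both trial fields must be multiplied by a cutoff $\chi(y)$ that falls to zero between $|y|=R/4$ and $R/2$. The term $\chi'j_y$ is then included in $\gamma k$. By Eq. (18), the resulting changes are exponentially small in $\Lambda$.

It remains to replace $h$ by $h_0$, using $1\le h/h_0\le1+O(y^2/R^2)$. Equation (18) holds for $h_0$ too. Taking each of the two Green functions as a trial function for the other shows that $u(y_0)-g_b(y_0)=O(L/R)$. This proves Eq. (17).

*(iv) A point source.* Put $d_1=L\Lambda^{-1/2}$. Define the local scale $d=h(y)$ in the parts of the channels where $h\le d_1$, and $d=d_1$ elsewhere. For large $\Lambda$ the whole core has $d=h$.

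On the scale $d$ the walls are uniformly smooth and separated, and $bd^2\lesssim1$. Local $H^2$ regularity for the Neumann problem, followed by the Sobolev inequality, gives

$$|u(\mathbf r)|\lesssim\|u\|/d+d\|H_bu\|,\qquad |u(\mathbf r)-\tilde u(y)|\lesssim\|\nabla_au\|+bd\|u\|+d\|H_bu\|. \tag{19}$$

The second bound holds where $d=h$. It is obtained by applying the regularity estimate to $u$ minus its local mean.

For the given point $\mathbf r$, put $\gamma_1=d^{-2}>\gamma$ and $\mathcal R_b=\mathcal C_b(\gamma)-\mathcal C_b(\gamma_1)$. This operator is positive, and

$$\mathcal R_b^{-1}=\frac{(H_b+\gamma)(H_b+\gamma_1)}{\gamma_1-\gamma}\ge d^2H_b^2+H_b+\gamma .$$

For any source $\mu$,

$$(\mu,\mathcal R_b\mu)=\sup_u\frac{|(\mu,u)|^2}{(u,\mathcal R_b^{-1}u)},$$

so Eq. (19) bounds such expressions. In the same way, the first bound in Eq. (19) gives $I(\mathbf r)\lesssim d^2$ when $\gamma$ is replaced by $\gamma_1$. By Eq. (4), the quantity $\Delta$ evaluated at $\gamma_1$ is then $\lesssim b^2d^4\lesssim1$. Therefore

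$$\Delta(\mathbf r)=\mathcal R_0(\mathbf r,\mathbf r)-\mathcal R_b(\mathbf r,\mathbf r)+O(1). \tag{20}$$

Consider first points outside the core. Where $d=d_1$, Eq. (19) gives $\mathcal R_0(\mathbf r,\mathbf r)\lesssim1/\gamma d_1^2=\Lambda$. Where $d=h$ and $|y|\ge L$, apply Eq. (16) to the adjacent outer piece of the channel of length $L$. This gives $|\tilde u(y)|^2\lesssim(L/h)Q_0(u)$, and $L/h\le\Lambda$. With the second bound in Eq. (19), we again get $\mathcal R_0(\mathbf r,\mathbf r)\lesssim\Lambda$. Thus $\Delta\lesssim\Lambda$ outside the core, with a constant independent of $n$.

In the core, write the point source as $m+\mu$, with $m$ as in step (iii). Since $bhL\lesssim1$ there, Eq. (19) gives $(\mu,\mathcal R_b\mu)\lesssim1$. The trace inequality on the scale $h$, applied to $|u|$, gives $(m,\mathcal C_b(\gamma_1)m)\lesssim1$. By Eq. (17), $(m,\mathcal R_bm)=g_b+O(1)$.

The cross term $(\mu,\mathcal R_bm)$ is $O(\epsilon^{-1/2})$ by the Cauchy–Schwarz inequality. It vanishes exactly when $\mathbf r$ is averaged over the cross section, because $\mu$ averages to zero. Equation (20) now yields, in the core,

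$$\Delta(\mathbf r)\lesssim\Lambda+\epsilon^{-1/2},\qquad \tilde\Delta(y)=g_0(y)-g_b(y)+O(1). \tag{21}$$

*(v) The average.* Replacing $\rho$ by the network weight of step (ii) changes $\langle\rho\Delta\rangle$ by $O(\sqrt\epsilon\,\Lambda+1)$. This is $o(\Lambda)$, because $\epsilon\le N/\Lambda$. The part of a channel outside the core has weight $\lesssim\ell/nL\lesssim1/n$, and both $\Delta$ and $g_0-g_b$ are $\lesssim\Lambda$ there. In the core we use Eq. (21). Letting $\Lambda\to\infty$ and then $n\to\infty$ gives

$$\langle\rho\Delta\rangle=\overline{\int(g_0-g_b)\,d\theta/\pi}+o(\Lambda),$$

which is Eq. (11).

We can now read off the statistics of closed paths from Eq. (12). Let $\nu$ be Itô's measure on Brownian excursions from the origin of a half line. Let $t$ be the duration of an excursion and $Y=\int X^4dt$. The Feynman–Kac formula for Eq. (13) reads [17]

$$M(z)=\int(1-e^{-t-z^2Y})\,d\nu .$$

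Writing $e^{-z^2Y}$ as the cosine transform of a Gaussian, we obtain

$$M(z)-1=\int_0^\infty(1-\cos zs)P(s)\,ds,\qquad P(s)=\int\frac{e^{-t-s^2/4Y}}{\sqrt{\pi Y}}\,d\nu .$$

Under the Brownian rescaling $t\to s^{2/3}t$, $Y\to s^2Y$, the measure $\nu$ acquires the factor $s^{-1/3}$. Hence

$$P(s)=A_0s^{-4/3}\Phi(s^{2/3}),$$

where $\Phi$ is the Laplace transform of a probability distribution that contains no parameters. In particular, $\Phi$ decreases from $\Phi(0)=1$. The constant $A_0$ is fixed by dropping the factor $e^{-t}$, which turns $M$ into $c_0z^{1/3}$. We use

$$\int_0^\infty(1-\cos zs)\,s^{-4/3}ds=\tfrac{3\sqrt3}{2}\,\Gamma(2/3)\,z^{1/3}.$$

Convergence of integrals of the form (3) for all $z$ implies weak convergence of their measures away from the origin [18]. In the limit of Eq. (12), with $s=\sqrt{12}\,RS/L_\phi^3$, we therefore have in this weak sense

$$\boxed{\;4\pi l^2W_\phi(S)\simeq A\,\frac{R^{2/3}}{S^{4/3}}\;\Phi\!\left(\frac{(\sqrt{12}\,RS)^{2/3}}{L_\phi^2}\right),\qquad A=\frac{16\pi c_0}{9\sqrt3\;12^{1/6}\,\Gamma(2/3)}\approx1.05 .\;} \tag{22}$$

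The function $\Phi$ is the mean damping factor of the paths with area $S$. Its argument shows that their length scales as $(RS)^{2/3}/l$, compared with $S/l$ in the unpatterned gas. They are longer by a factor of order $(R^2/S)^{1/3}$, and the damping sets in at $S\sim L_\phi^3/R$ instead of $L_\phi^2$.

These results sharpen the interpretation given in Ref. [2]. In both regimes the undamped area distribution lies above the law of the unpatterned gas. It equals $K/S$ at large scales and $AR^{2/3}S^{-4/3}$ in dense arrays at $S\ll R^2$. In these regimes, a measured distribution that drops below $1/S$ reflects the damping of the lengthened paths, as Minkov *et al.* proposed. A slope steeper than $1/S$, however, is also an intrinsic property of dense arrays and needs no damping.

The results also give a way to determine $\tau_\phi$. In the regime of Eq. (6), an HLN fit of the local conductivity returns the prefactor $K$ and the time $\tau_\phi/fK$. Both deviations have the observed sign, and both can be removed once $f$ and the classical ratio $K$ are known. In the regime of Eq. (12), $L_\phi$ is the only unknown in the curve $\Delta\sigma(B)$. The zero-field curvature then scales as $\tau_\phi^{5/2}$ instead of $\tau_\phi^2$.

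The limits of the theory should be kept in mind. We have treated $\tau_\phi$ as uniform and independent of the field. The $B^{1/3}$ and $S^{-4/3}$ laws are asymptotes of the limiting function in Eq. (12), with $R/L_\phi\to\infty$ taken first. The crossover between Eqs. (12) and (6), in which whole cavities act as coherent grains [6], is not derived here. For the sample of Ref. [2] we estimate $L_\phi\sim R$, and its channels are only moderately narrow, so we claim no quantitative fit to those data. A direct test needs larger antidots with narrow, but still diffusive, channels.

In summary, the qualitative picture of lengthened closed paths in diffusive antidot arrays has been replaced by explicit laws. In a dense array with $\sqrt{Rw}\ll L_\phi\ll R$, the magnetoconductivity follows the quartic oscillator curve (12) and the area distribution follows Eq. (22). Neither depends on the channel widths or on their disorder. At large scales, every array of separated antidots returns to the HLN form, with closed paths longer by the factor $fK$.
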